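\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Weighted Zetas via Three Circles]{Weighted Zeta Functions on Open Hyperbolic Systems via the Three Circles Theorem}
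\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sch\"utte and Weich that the weighted zeta function of a flow with compact hyperbolic trapped set is meromorphic on $\C$, with the invariant Ruelle distributions as its residues. We write the zeta function as an integral of matrix coefficients of the resolvent between plane waves. Integration by parts shows that the integrand decays rapidly when $\re\lambda$ is large, and Hadamard's three circles theorem carries this decay to the whole plane. From the theory of resonances we use only the two theorems of Dyatlov and Guillarmou which define the objects in the statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Weighted zeta functions recover both the Pollicott-Ruelle resonances and the invariant Ruelle distributions of a hyperbolic flow from its closed trajectories. This was proved by Sch\"utte and Weich \cite{SW} with the method of Dyatlov and Zworski \cite{DZ} and Dyatlov and Guillarmou \cite{DG}, which rests on a description of the wavefront set of the continued resolvent. Here we show that no such description is needed. The regularity required to take a trace can be verified by calculus in the half-plane where the resolvent is a convergent integral, and it then persists under any meromorphic continuation.

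\subsection{Statement of results}

Consider a smooth vector field $X$ without zeros on an $n$-dimensional manifold $\M$, possibly with boundary, and write $\varphi_t$ for its flow. Let $\X$ be a first-order differential operator on a smooth complex vector bundle $\E\to\M$ such that $\X(f\mathbf u)=(Xf)\mathbf u+f\X\mathbf u$ for all smooth functions $f$ and sections $\mathbf u$. The \emph{trapped set} $K$ is the union of all trajectories which exist for all times and stay in a compact set. Our standing assumptions are those of \cite{SW}: the set $K$ is compact, it lies in the interior $\mathring\M$, and the flow is hyperbolic on it.

The \emph{weighted zeta function} of $f\in \mathrm C^\infty(\M)$ is the series
\begin{equation}\label{eq:zeta}
Z_f^\X(\lambda):=\sum_\gamma \frac{\e^{-\lambda T_\gamma}\tr(\alpha_\gamma)}{|\det(\id-\mathcal P_\gamma)|}\int_{\gamma^\#}f .
\end{equation}
Here $\gamma$ runs through the closed trajectories, repetitions included, $T_\gamma>0$ is the period and $\gamma^\#$ the underlying primitive trajectory. The parallel transport $\alpha_\gamma$ and the linearized Poincar\'e map $\mathcal P_\gamma$ are recalled in Section \ref{setup.1}, together with the resolvent, its residue $\Pi_{\lambda_0}$ at a resonance $\lambda_0$, and the flat trace $\tr^\flat$. We prove the following result, which is \cite[Theorem 1.1]{SW}.

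\begin{theorem}[Continuation and Laurent Coefficients]\label{thm:main}
The series \eqref{eq:zeta} is absolutely convergent for large $\re\lambda$ and extends to a meromorphic function on $\C$, all of whose poles are Pollicott-Ruelle resonances of $\X$. For every resonance $\lambda_0$ and every integer $k\geq0$,
\begin{equation}\label{eq:laurent}
\Res_{\lambda=\lambda_0}\big[(\lambda-\lambda_0)^kZ_f^\X(\lambda)\big]=\tr^\flat\big((-\X-\lambda_0)^k\,\Pi_{\lambda_0}f\big).
\end{equation}
\end{theorem}

For $k=0$ the right-hand side is the invariant Ruelle distribution of $\lambda_0$ evaluated at $f$.

\begin{remark}
The statement in the arXiv version of \cite{SW} has $(\X-\lambda_0)^k$ in place of $(-\X-\lambda_0)^k$. This is a misprint, and the proof given there arrives at \eqref{eq:laurent}. Indeed, at a simple pole of the resolvent the left-hand side vanishes for $k=1$, whereas $(\X-\lambda_0)\Pi_{\lambda_0}=-2\lambda_0\Pi_{\lambda_0}$.
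\end{remark}

\subsection{Paper organization}

Section \ref{setup} states what we take from \cite{DG} and constructs, by averaging along the flow, a convex neighbourhood of $K$ and a quadratic form which expresses hyperbolicity. Section \ref{trace} takes place entirely in a right half-plane. There we write $Z_f^\X(\lambda)$ as an integral over a frequency $\xi\in\R^n$ and show that the integrand decays rapidly. Section \ref{proof} deduces Theorem \ref{thm:main} from the three circles theorem and ends with a comparison with earlier proofs.

\section{Geometric Setup}\label{setup}

We first fix the definitions and quote the results which give the theorem its meaning (Section \ref{setup.1}). The two constructions in Sections \ref{setup.2} and \ref{setup.3} are all the dynamics we shall need. We assume $K\neq\emptyset$, since otherwise both sides of \eqref{eq:laurent} and the series itself vanish.

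\subsection{Resolvents and Resonances}\label{setup.1}

Fix a Riemannian metric on $\M$ and a Hermitian metric on $\E$. Hyperbolicity means that over $K$ there is a continuous invariant splitting $T\M=\R X\oplus E_s\oplus E_u$ such that, for some $C,\nu>0$,
\begin{equation}\label{eq:hyp}
\|\dd\varphi_t|_{E_s}\|+\|\dd\varphi_{-t}|_{E_u}\|\leq C\e^{-\nu t},\qquad t\geq0 .
\end{equation}
The parallel transport $\alpha_{x,t}\colon\E_x\to\E_{\varphi_t(x)}$ is the smooth cocycle determined by $(\e^{-t\X}\mathbf u)(\varphi_t(x))=\alpha_{x,t}\mathbf u(x)$. By the cocycle property,
\begin{equation}\label{eq:growth}
\|\alpha_{x,t}\|\leq C\e^{Ct}
\end{equation}
as long as the segment $\varphi_{[0,t]}(x)$ stays in a fixed compact set. For $x$ on a closed trajectory $\gamma$ we put $\alpha_\gamma:=\alpha_{x,T_\gamma}$ and $\mathcal P_\gamma:=\dd\varphi_{-T_\gamma}(x)|_{E_s\oplus E_u}$. Up to conjugacy these maps do not depend on $x$, and $\id-\mathcal P_\gamma$ is invertible by \eqref{eq:hyp}.

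Let $N\subseteq\mathring\M$ be a compact neighbourhood of $K$, with interior $\mathring N$. For $\mathbf u\in\mathrm C_c^\infty(\mathring N,\E)$ and large $\re\lambda$ the \emph{resolvent} on $N$ is
\begin{equation}\label{eq:resolvent}
\RR(\lambda)\mathbf u(x):=\int_{\{t>0\,:\,\varphi_{[-t,0]}(x)\subseteq N\}}\e^{-\lambda t}\,\alpha_{\varphi_{-t}(x),t}\,\mathbf u(\varphi_{-t}(x))\,\dd t .
\end{equation}
We call $N$ \emph{admissible} if the following three statements hold.
\begin{itemize}
\item[(R1)] $\RR(\lambda)$ extends to a meromorphic family of continuous operators $\mathrm C_c^\infty(\mathring N,\E)\to\mathcal D'(\mathring N,\E)$ on $\C$. Its poles are the \emph{Pollicott-Ruelle resonances}.
\item[(R2)] If $\Pi_{\lambda_0}$ is the residue at a pole $\lambda_0$, then for every $k\geq0$ the Laurent coefficient of $(\lambda-\lambda_0)^{-k-1}$ is $(-\X-\lambda_0)^k\Pi_{\lambda_0}$.
\item[(R3)] The support of the Schwartz kernel of $\Pi_{\lambda_0}$ meets the diagonal only over $K$, and its wavefront set contains no point $(x,x,\xi,-\xi)$.
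\end{itemize}
Property (R3) passes to $A=(-\X-\lambda_0)^k\Pi_{\lambda_0}$. By \cite[Theorem 8.2.4]{Hor} the kernel of $A$ can therefore be restricted to the diagonal. The fibre trace of this restriction is a distributional density supported in $K$, and $\tr^\flat(Af)$ is its pairing with $f$.

A smooth boundary with defining function $\rho$, positive inside, is \emph{strictly convex} if $X^2\rho<0$ wherever $\rho=X\rho=0$.

\begin{theorem}[{Dyatlov and Guillarmou \cite[Theorems 1 and 2]{DG}}]\label{thm:DG}
If $N$ is a manifold with smooth, strictly convex, possibly empty boundary, then $N$ is admissible.
\end{theorem}

Lemma \ref{lem:convex} below shows that such $N$ exist. The neighbourhoods used to define resonances in \cite[Section 2.2]{SW} are admissible as well, because their resolvents are by construction restrictions of resolvents covered by Theorem \ref{thm:DG}. We prove Theorem \ref{thm:main} for \emph{every} admissible $N$, so the choice does not matter.

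Once $N$ is given, we replace $\M$ by $\mathring\M$ and multiply $X$ and $\X$ by a compactly supported function equal to $1$ near $N$. The flow becomes complete, and $K$ is the set of points whose whole trajectory lies in $N$. Trajectory segments in $N$, the only ones which enter \eqref{eq:zeta} and \eqref{eq:resolvent}, are unchanged. Closed trajectories are always understood to lie in $N$.

\subsection{Strictly Convex Neighbourhoods}\label{setup.2}

That strict convexity can be arranged is known from the theory of isolating blocks \cite{CE}; see the introduction of \cite{DG}, and \cite[Section 2.2]{SW}, where $X$ and $\X$ are perturbed for this purpose. We write down a suitable function directly. The idea of using a function which is convex along trajectories is that of the hyperbolic Lyapunov functions of Wilson and Yorke \cite{WY}; see also \cite{Art}.

\begin{lemma}[Convex Neighbourhoods]\label{lem:convex}
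Let $N$ be any compact neighbourhood of $K$, and let $V$ be open with $K\subseteq V\subseteq N$. There is an open set $\U$ with $K\subseteq\U\subseteq\overline\U\subseteq V$ such that
\begin{enumerate}
\item $\overline\U$ is a compact manifold with smooth, strictly convex, possibly empty boundary;
\item every trajectory segment in $N$ with both endpoints in $\U$ lies in $\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The compact sets $N_T:=\{x:\varphi_{[-T,T]}(x)\subseteq N\}$ decrease to $K$, so $N_T\subseteq V$ for some $T>0$. Choose a smooth $h\geq0$ with zero set $N$ and put
\[
g:=\int_{-T}^T(T-|t|)^2\,h\circ\varphi_t\,\dd t .
\]
This function is smooth and nonnegative, with zero set $N_T$. Two integrations by parts give
\begin{equation}\label{eq:convex}
X^2g=2\int_{-T}^Th\circ\varphi_t\,\dd t-4Th,\qquad\text{hence}\quad X^2g\geq 2T^{-2}g\quad\text{on }N .
\end{equation}
By Sard's theorem $g$ has a regular value $c>0$ so small that $g>c$ on the compact set $N\setminus V$. Let $\U:=N\cap\{g<c\}$. Then \eqref{eq:convex} gives (1), with $\rho=c-g$. It also shows that $g$ is convex along trajectory segments in $N$, which gives (2).
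\end{proof}

\subsection{A Quadratic Form on Covectors}\label{setup.3}

From now on $N$ is admissible. Since $X$ has no zeros on the compact set $K$, we can fix $\tau>0$ smaller than all periods. For a covector $\eta\in T_x^*\M$ let
\[
\Phi_t\eta:=\eta\circ\dd\varphi_{-t}\in T^*_{\varphi_t(x)}\M,\qquad p(\eta):=\eta(X),
\]
and note that $p(\Phi_t\eta)=p(\eta)$. The next lemma is a standard way of expressing hyperbolicity; compare the quadratic forms of Lewowicz \cite{Lew} and the escape functions of Faure and Sj\"ostrand \cite{FS}.

\begin{lemma}[Increasing Quadratic Form]\label{lem:Q}
There are an open set $V$ with $K\subseteq V\subseteq N$, a smooth fibrewise quadratic function $Q\colon T^*\M\to\R$ and a constant $C$ such that
\begin{equation}\label{eq:Q}
Q(\Phi_s\eta)-Q(\eta)\geq\|\eta\|^2-Cp(\eta)^2
\end{equation}
whenever $\eta\in T_x^*\M$, $s\in[\tau/2,2\tau]$ and $\varphi_{[0,s]}(x)\subseteq V$.
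\end{lemma}

\begin{proof}
Apply the identity $\eta(v)=(\Phi_{t}\eta)(\dd\varphi_{t}v)$ with $t=T$ to $v\in E_s$ and with $t=-T$ to $v\in E_u$. By \eqref{eq:hyp} and the continuity of the splitting we obtain over $K$
\[
\|\eta\|\leq C\e^{-\nu T}\big(\|\Phi_T\eta\|+\|\Phi_{-T}\eta\|\big)+C|p(\eta)| .
\]
For a large fixed $T$ this implies $\|\Phi_T\eta\|^2+\|\Phi_{-T}\eta\|^2+Cp(\eta)^2\geq4\|\eta\|^2$ over $K$. By continuity and homogeneity the same holds with $3$ in place of $4$ over a neighbourhood $V$ of $K$. The form $Q(\eta):=\int_0^T\big(\|\Phi_t\eta\|^2-\|\Phi_{-t}\eta\|^2\big)\dd t$ then satisfies over $V$
\[
\frac{\dd}{\dd t}\Big|_{t=0}Q(\Phi_t\eta)=\|\Phi_T\eta\|^2+\|\Phi_{-T}\eta\|^2-2\|\eta\|^2\geq\|\eta\|^2-Cp(\eta)^2 .
\]
Now integrate over $[0,s]$, where $\|\Phi_t\eta\|$ is comparable to $\|\eta\|$, and multiply $Q$ by a large constant.
\end{proof}

We fix these $V$ and $Q$, and the set $\U\subseteq V$ given by Lemma \ref{lem:convex}. A \emph{box} is a chart domain $B\subseteq\U$, identified with an open subset of $\R^n$, on which $\E$ is trivialized, $X=\partial/\partial x^1$, and
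\begin{equation}\label{eq:box}
Q_x(\eta)-Q_y(\eta)\leq\tfrac12\|\eta\|_y^2\qquad\text{for all }x,y\in B,\ \eta\in\R^n .
\end{equation}
Subscripts indicate base points. By the flow box theorem and continuity, every point of $\U$ lies in a box.

\section{A Trace Formula in Plane Waves}\label{trace}

This section links the zeta function to the resolvent for large $\re\lambda$. We state the formula in Section \ref{trace.1}, prove the underlying estimate in Section \ref{trace.2}, and identify the contributions of the closed trajectories in Section \ref{trace.3}. As in \cite[Section 4]{DZ}, short times are removed from the resolvent before the trace is taken.

\subsection{Statement}\label{trace.1}

Let $B$ be a box and $f\in\mathrm C_c^\infty(B)$, and choose $\chi\in\mathrm C_c^\infty(B)$ with $\chi f=f$. For an operator $A$ with Schwartz kernel $A(x,y)$ and $\xi\in\R^n$ put
\begin{equation}\label{eq:sigma}
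\sigma_A(\xi):=\sum_j\big\langle A(\chi\e^{\ii\xi\cdot x}\mathbf e_j),\,f\e^{-\ii\xi\cdot x}\mathbf e_j^*\big\rangle
=\iint\e^{-\ii\xi\cdot(x-y)}f(x)\tr A(x,y)\,\chi(y)\,\dd x\,\dd y ,
\end{equation}
where $(\mathbf e_j)$ is the frame of $\E$ over $B$, $(\mathbf e_j^*)$ is the dual frame, and the pairing is bilinear. For large $\re\lambda$, formula \eqref{eq:resolvent} gives
\begin{equation}\label{eq:sigmaR}
\sigma_{\RR(\lambda)}(\xi)=\int_W\e^{-\ii\xi\cdot\Delta(x,t)}\,\e^{-\lambda t}\,b(x,t)\,\dd x\,\dd t ,
\end{equation}
where
\begin{gather*}
W:=\{(x,t): t>0,\ x\in B,\ \varphi_{-t}(x)\in B,\ \varphi_{[-t,0]}(x)\subseteq N\},\\
\Delta(x,t):=x-\varphi_{-t}(x),\qquad b(x,t):=f(x)\,\chi(\varphi_{-t}(x))\tr\alpha_{\varphi_{-t}(x),t}.
\end{gather*}
By Lemma \ref{lem:convex} the segments occurring here lie in $\U$, so $W$ is open. Because $N$ is closed, the conditions $x,\varphi_{-t}(x)\in\supp\chi$ and $t\in J$ define a compact subset of $W$ for every compact $J\subseteq(0,\infty)$.

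Let $\psi_0$ be smooth and nonincreasing, equal to $1$ for $t\leq\tau/2$ and to $0$ for $t\geq\tau$. For $m\geq1$ put $\psi_m(t):=\psi_0(t-m\tau)-\psi_0(t-(m-1)\tau)$. These are translates of the function $\psi_1\geq0$, which is supported in $[\tau/2,2\tau]$, and $\sum_{m\geq0}\psi_m=1$. Let $I_m(\lambda,\xi)$ be the integral \eqref{eq:sigmaR} with the factor $\psi_m(t)$ inserted. The term $I_0$ is entire in $\lambda$ and bounded in $\xi$, locally uniformly in $\lambda$. We define
\begin{equation}\label{eq:H}
H(\lambda,\xi):=\sigma_{\RR(\lambda)}(\xi)-I_0(\lambda,\xi),
\end{equation}
so that $H=\sum_{m\geq1}I_m$ for large $\re\lambda$. As usual $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$.

\begin{lemma}[Trace Formula]\label{lem:trace}
There is a right half-plane in which $H(\lambda,\xi)=O(\langle\xi\rangle^{-L})$ for every $L$, locally uniformly in $\lambda$, the series \eqref{eq:zeta} converges absolutely, and
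\begin{equation}\label{eq:trace}
Z_f^\X(\lambda)=(2\pi)^{-n}\int_{\R^n}H(\lambda,\xi)\,\dd\xi .
\end{equation}
\end{lemma}

\subsection{Decay Estimate}\label{trace.2}

It is essential that one half-plane works for all $L$. A direct integration by parts in $(x,t)$ would lose a factor $\e^{Ct}$ at each step. We avoid this loss by treating intermediate points of the trajectory as independent variables. This device is familiar from proofs of the shadowing lemma, and Step 2 below is a finite version of the invertibility on sequence spaces by which Mather \cite{Mat} characterized hyperbolicity.

\begin{lemma}[Decay in a Fixed Half-Plane]\label{lem:decay}
There is $\Lambda\in\R$ such that for all integers $L\geq0$ and $m\geq1$
\[
|I_m(\lambda,\xi)|\leq C_L\,\e^{(\Lambda-\re\lambda)m\tau}\langle\xi\rangle^{-L},
\]
with $C_L$ independent of $m$ and $\xi$ and locally bounded in $\lambda$.
\end{lemma}

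\begin{proof}
\textbf{Step 1: Subdividing the trajectory.}
Write $t=s+(m-1)\tau$, so that $\psi_m(t)=\psi_1(s)$ and we may restrict to $s>0$. Put $s_1:=s$ and $s_2=\dots=s_m:=\tau$. For $(x,t)\in W$ the points $x_0:=x$ and $x_i:=\varphi_{-s_i}(x_{i-1})$ lie in $\U$, and $x_m=\varphi_{-t}(x)$.

Fix smooth functions $\theta_1,\dots,\theta_q$ with sum $1$ on $\overline\U$, each compactly supported in a chart over which $\E$ is trivialized. Inserting $\sum_l\theta_l(x_i)=1$ for $0<i<m$ splits $I_m$ into $q^{m-1}$ terms. Consider the term with indices $l_1,\dots,l_{m-1}$. Express $x_i$ in the chart of $\theta_{l_i}$, and $x_0,x_m$ in the chart $B$. The points of $W$ for which this is possible give a submanifold $\Sigma$ of the space $\R^{1+n(m+1)}$ of all $(s,x_0,\dots,x_m)$. It is a graph over an open set of the variables $(s,x_0)$. On a neighbourhood of $\Sigma$ in this space define $G=(G_0,\dots,G_m)$ and $a$ by
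\begin{gather*}
G_0:=x_0-x_m,\qquad G_i:=x_i-\varphi_{-s_i}(x_{i-1})\quad(1\leq i\leq m),\\
a:=\e^{-\lambda s}\psi_1(s)f(x_0)\chi(x_m)\,\tr(A_1\cdots A_m)\prod_{0<i<m}\theta_{l_i}(x_i),
\end{gather*}
where $A_i$ is the matrix of $\alpha_{\varphi_{-s_i}(x_{i-1}),s_i}$. Then $\Sigma$ is cut out by $G_1=\dots=G_m=0$, and our term equals
\begin{equation}\label{eq:term}
\e^{-\lambda(m-1)\tau}\int_\Sigma\e^{-\ii\xi\cdot G_0}\,a\,\dd s\,\dd x_0 .
\end{equation}
The integrand is supported in the compact set $\Sigma_0\subseteq\Sigma$ on which $s\in[\tau/2,2\tau]$, $x_0,x_m\in\supp\chi$ and $x_i\in\supp\theta_{l_i}$. The measure of $\Sigma_0$ with respect to $\dd s\,\dd x_0$ is bounded independently of $m$.

All estimates below are made at points of $\Sigma_0$. They involve only finitely many coordinate expressions of the metric, of $Q$, and of $\varphi$ and $\alpha$ for times at most $2\tau$, each evaluated on a fixed compact set. The constants are therefore independent of $m$ and of the $l_i$. Those written $C$ are also independent of $L$ and $\lambda$.

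\smallskip
\textbf{Step 2: The map $G$ is a submersion.}
Let $D$ be the Jacobian matrix of $G$. We claim that, in Euclidean norms,
\begin{equation}\label{eq:lower}
|\eta|\leq Cm\,|D^\top\eta|\qquad\text{for all }\eta=(\eta_0,\dots,\eta_m)\in\R^{n(m+1)}.
\end{equation}
Regard $\eta_i$ as a covector at $x_i$ and put $\delta:=|D^\top\eta|$. The vector $D^\top\eta$ is the gradient of $\sum_i\eta_i\cdot G_i$. Its $s$-component is $p(\eta_1)$, and its $x_i$-components are
\[
r_i=\eta_i-\Phi_{s_{i+1}}\eta_{i+1}\quad(0\leq i<m),\qquad r_m=\eta_m-\eta_0 .
\]
Since $p(\eta_i)-p(\eta_{i+1})=p(r_i)$ for $i<m$, the Cauchy-Schwarz inequality gives $p(\eta_i)^2\leq Cm\delta^2$ for all $i$. The trajectory lies in $\U\subseteq V$, so we may sum \eqref{eq:Q} along it:
\begin{align*}
\sum_{i=1}^m\|\eta_i\|^2
&\leq Cm^2\delta^2+\sum_{i=1}^m\big(Q(\eta_{i-1}-r_{i-1})-Q(\eta_i)\big)\\
&\leq C(m^2\delta^2+|\eta|\delta)+Q_{x_0}(\eta_0)-Q_{x_m}(\eta_m)\\
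&\leq C(m^2\delta^2+|\eta|\delta)+\tfrac12\|\eta_m\|^2 .
\end{align*}
For the second line we used $|Q(\eta_i-r_i)-Q(\eta_i)|\leq C(|\eta_i||r_i|+|r_i|^2)$, after which the sum telescopes. For the third we used $\eta_0=\eta_m-r_m$ and \eqref{eq:box}. Absorbing the last term and using $|\eta_0|\leq|\eta_m|+\delta$, we get $|\eta|^2\leq C(m^2\delta^2+|\eta|\delta)$. This proves \eqref{eq:lower}.

\smallskip
\textbf{Step 3: Integration by parts.}
For $\xi\neq0$ define near $\Sigma_0$ the vector field
\[
Y:=D^\top(DD^\top)^{-1}\big(\xi/|\xi|,0,\dots,0\big).
\]
It satisfies $YG_0=\xi/|\xi|$ and $YG_i=0$ for $i\geq1$. The change of coordinates from $(s,x_0,x_1,\dots,x_m)$ to $(s,x_0,G_1,\dots,G_m)$ is triangular with Jacobian determinant $1$, and in the new coordinates $Y$ has only $s$- and $x_0$-components. Hence $Y$ is tangent to $\Sigma$, and its Euclidean divergence $\dv Y$ restricts to the divergence of $Y|_\Sigma$ with respect to $\dd s\,\dd x_0$. Integrating by parts $L$ times on $\Sigma$ yields
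\begin{equation}\label{eq:parts}
\Big|\int_\Sigma\e^{-\ii\xi\cdot G_0}a\,\dd s\,\dd x_0\Big|\leq C|\xi|^{-L}\sup_{\Sigma_0}\big|(Y+\dv Y)^La\big| .
\end{equation}

The partial derivatives of any fixed order of the entries of $D$ are bounded uniformly in $m$. By \eqref{eq:lower} the matrix $S=DD^\top$ satisfies $\|S^{-1}\|\leq Cm^2$. Since $\partial(S^{-1})=-S^{-1}(\partial S)S^{-1}$ and all matrices have $O(m)$ rows and columns, the partial derivatives of order at most $L$ of the components of $Y$ are bounded by $C_Lm^{C_L}$.

The amplitude $a$ is the trace of a product of $O(m)$ factors, and a partial derivative of order at most $L$ falls on at most $L$ of them. It is therefore bounded by $C_Lm^LC^m$, where $C^m$ accounts for the undifferentiated factors. As there are $O(m)$ variables, we conclude that
\[
\sup_{\Sigma_0}\big|(Y+\dv Y)^La\big|\leq C_Lm^{C_L}C^m\leq C_L'(2C)^m .
\]
Insert this into \eqref{eq:parts} when $|\xi|\geq1$, use the bound on $a$ itself when $|\xi|<1$, and add up the $q^{m-1}$ terms \eqref{eq:term}. The lemma follows with $\e^{\Lambda\tau}=2qC$.
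\end{proof}

\subsection{Summing over Closed Trajectories}\label{trace.3}

What remains is the change of variables behind Guillemin's trace formula \cite{Gui}.

\begin{proof}[Proof of Lemma \ref{lem:trace}]
The decay of $H$ follows by summing Lemma \ref{lem:decay} over $m$.

For $m\geq1$ let $b_m:=\e^{-\lambda t}\psi_m(t)\,b\in\mathrm C_c^\infty(W)$. Then $I_m(\lambda,\cdot)$ is the Fourier transform of the image of the measure $b_m\,\dd x\,\dd t$ under $\Delta$. Since $I_m$ is integrable, this image has a continuous density $F_m$, and $F_m(0)=(2\pi)^{-n}\int I_m\,\dd\xi$.

The zeros of $\Delta$ in $W$ are the points $(x,T_\gamma)$ with $\gamma$ a closed trajectory and $x\in\gamma^\#\cap B$. Write $x=(x^1,x')$. At such a zero $\dd\varphi_{-T_\gamma}$ fixes $X=\partial/\partial x^1$ and induces on $\R^n/\R X$ a map $P$ conjugate to $\mathcal P_\gamma$. Moreover $\partial_t\Delta=X$, so
\[
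\frac{\partial\Delta}{\partial(t,x')}=\begin{pmatrix}1&*\\0&\id-P\end{pmatrix}.
\]
Thus $(x^1,\Delta)$ are coordinates near this zero. In them the set $\{\Delta=0\}$ is an arc of $\gamma^\#\times\{T_\gamma\}$, parametrized by the flow time $x^1$, and along this arc $\dd x\,\dd t=|\det(\id-\mathcal P_\gamma)|^{-1}\dd x^1\,\dd\Delta$. Decompose $b_m$ by a finite partition of unity into pieces supported in such coordinate patches and one piece supported away from the zeros. The last piece does not contribute to $F_m$ near $0$, and the others give the finite sum
\begin{equation}\label{eq:Fm}
(2\pi)^{-n}\int I_m(\lambda,\xi)\,\dd\xi=F_m(0)=\sum_\gamma\psi_m(T_\gamma)\frac{\e^{-\lambda T_\gamma}\tr(\alpha_\gamma)}{|\det(\id-\mathcal P_\gamma)|}\int_{\gamma^\#}f .
\end{equation}

For $\re\lambda>\Lambda$ the left-hand sides are summable in $m$, and $\sum_{m\geq1}\psi_m(T_\gamma)=1$ because $T_\gamma>\tau$. Apply this first to the trivial line bundle with $\X=X$, a weight $\tilde f\in\mathrm C_c^\infty(B)$ with $\tilde f\geq|f|$, and large real $\lambda$. All terms on the right are then nonnegative, so the series $Z^X_{\tilde f}(\lambda)$ converges. By \eqref{eq:growth}, the series $Z_f^\X(\lambda)$ converges absolutely for large $\re\lambda$. We may now sum \eqref{eq:Fm} over $m$ in the general case and obtain \eqref{eq:trace}.
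\end{proof}

\section{Proof of the Main Theorem}\label{proof}

By a partition of unity, any $f\in\mathrm C^\infty(\M)$ is the sum of finitely many weights with compact support in boxes and of one weight which vanishes near $K$. The latter contributes neither to \eqref{eq:zeta} nor, by (R3), to the right-hand side of \eqref{eq:laurent}. So we may assume that $f\in\mathrm C_c^\infty(B)$ for a box $B$ and use the notation of Section \ref{trace}. We show that the integral \eqref{eq:trace} itself provides the continuation (Section \ref{proof.1}) and then read off its Laurent coefficients (Section \ref{proof.2}).

\subsection{Meromorphic Continuation}\label{proof.1}

Choose $\lambda_*$ such that the disc $|\lambda-\lambda_*|\leq1$ lies in the half-plane of Lemma \ref{lem:trace}, and let $R>1$. By (R1) there is a polynomial $w$, vanishing only at resonances, such that $w(\lambda)\RR(\lambda)$ is holomorphic near the disc $|\lambda-\lambda_*|\leq R^2$. By \eqref{eq:H} so is $w(\lambda)H(\lambda,\xi)$ for every $\xi$. Put
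\[
M_\xi(r):=\max_{|\lambda-\lambda_*|\leq r}|w(\lambda)H(\lambda,\xi)| .
\]
For smooth sections $\mathbf u$ of $\E$ and $\mathbf v$ of $\E^*$ supported in $\supp\chi$, the function $w(\lambda)\langle\RR(\lambda)\mathbf u,\mathbf v\rangle$ is bounded on the large disc. By the uniform boundedness principle for bilinear forms on Fr\'echet spaces, it is bounded there by $C\|\mathbf u\|_{\mathrm C^\ell}\|\mathbf v\|_{\mathrm C^\ell}$ for some $C$ and $\ell$. Inserting the plane waves of \eqref{eq:sigma} and recalling that $I_0$ is bounded, we get $M_\xi(R^2)\leq C\langle\xi\rangle^{2\ell}$. On the other hand $M_\xi(1)\leq C_L\langle\xi\rangle^{-L}$ for every $L$, by Lemma \ref{lem:trace}. Hadamard's three circles theorem now gives
\begin{equation}\label{eq:circles}
M_\xi(R)\leq M_\xi(1)^{1/2}\,M_\xi(R^2)^{1/2}\leq C_L\langle\xi\rangle^{\ell-L/2}\qquad\text{for every }L .
\end{equation}
Hence $\int w(\lambda)H(\lambda,\xi)\,\dd\xi$ converges uniformly and is holomorphic for $|\lambda-\lambda_*|<R$. As $R$ is arbitrary, \eqref{eq:trace} continues $Z_f^\X$ meromorphically to $\C$, with poles only at resonances.

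\subsection{Laurent Coefficients}\label{proof.2}

Let $\lambda_0$ be a resonance and $A:=(-\X-\lambda_0)^k\Pi_{\lambda_0}$. Since $I_0$ is entire, (R2) shows that
\[
\frac1{2\pi\ii}\oint(\lambda-\lambda_0)^kH(\lambda,\xi)\,\dd\lambda=\sigma_A(\xi),
\]
where the integral runs over a small circle around $\lambda_0$. By \eqref{eq:circles} the integrand decays rapidly in $\xi$, uniformly on the circle. So $\sigma_A$ is integrable, and Fubini's theorem gives
\begin{equation}\label{eq:res}
\Res_{\lambda=\lambda_0}\big[(\lambda-\lambda_0)^kZ_f^\X(\lambda)\big]=(2\pi)^{-n}\int\sigma_A(\xi)\,\dd\xi .
\end{equation}

To recognize the right-hand side as a flat trace, let $u(x,y):=f(x)\tr A(x,y)\,\chi(y)$. This is a compactly supported distribution on $\R^{2n}$ with $\hat u(\xi,-\xi)=\sigma_A(\xi)$. Let $\beta_\varepsilon=\varepsilon^{-2n}\beta(\cdot/\varepsilon)$ be a standard mollifier. Then $u*\beta_\varepsilon\to u$ in H\"ormander's space $\mathcal D'_\Gamma$ with $\Gamma=\mathrm{WF}(u)$, and by (R3) restriction to the diagonal is sequentially continuous on this space \cite[proof of Theorem 8.2.3, and Theorem 8.2.4]{Hor}. Using $\chi f=f$ and Fourier inversion we find
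\[
\tr^\flat(Af)=\lim_{\varepsilon\to0}\int(u*\beta_\varepsilon)(x,x)\,\dd x=\lim_{\varepsilon\to0}\,(2\pi)^{-n}\int\sigma_A(\xi)\,\hat\beta(\varepsilon\xi,-\varepsilon\xi)\,\dd\xi .
\]
By dominated convergence this equals \eqref{eq:res}, and Theorem \ref{thm:main} is proved. \qed

\subsection{Comparison with Earlier Proofs}\label{proof.3}

Meromorphic continuation of zeta functions for smooth Anosov flows is due to Giulietti, Liverani and Pollicott \cite{GLP}, and a microlocal proof was given in \cite{DZ}. The case $f=1$ of Theorem \ref{thm:main} on strictly convex sets is \cite[Theorem 4]{DG}, which we have not used. The proof for general $f$ in \cite{SW} follows the scheme of \cite{DZ,DG}, as does the later work \cite{CP} on billiards. A different argument, by Fredholm determinants, is available for Schottky surfaces and analytic weights \cite{SW2}.

Our proof shares with \cite{SW} Theorem \ref{thm:DG}, which supplies the resonances and the operators $\Pi_{\lambda_0}$ in the statement, and the Jacobian computation of Section \ref{trace.3}. The proof in \cite{SW} needs in addition:
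\begin{enumerate}
\item the wavefront set bound of \cite{DG} for the regular part of $\RR(\lambda)$ throughout $\C$, which comes from propagation estimates on anisotropic Sobolev spaces;
\item an exponential bound on the number of closed trajectories, and a recurrence estimate \cite[Lemmas 2.1 and 4.1]{DZ} in order to exchange a mollifier limit with a long-time limit;
\item isolating blocks and a perturbation of $X$ and $\X$, in order to remove strict convexity.
\end{enumerate}
Here the first two items are replaced by the single integration by parts of Lemma \ref{lem:decay} together with \eqref{eq:circles}, and the third by the identity \eqref{eq:convex}. Spreading an estimate from a small disc to a large one is a classical device, familiar from Hartogs' theorem on separate analyticity. We do not know of an earlier use of it to pass from the continuation of a resolvent to that of a dynamical zeta function.

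\end{document}
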